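\documentclass[11pt]{article}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{Two extra vertices suffice: a short proof that\\
admissibility of odd-vertex pairings is co-NP-complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
H\"orsch proved that it is co-NP-complete to decide whether an odd-vertex
pairing is cut-admissible, and likewise whether it is orientation-admissible.
We give a short proof of both results. If two new vertices are joined to every
vertex by many parallel edges, then admissibility becomes the ordinary cut
condition for multicommodity flows, which encodes \textsc{MaxCut} in a few
lines. This removes the grid gadgets of the original proof and all of their
analysis. It also gives hardness for simple bipartite graphs of treewidth at
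most five.
\end{abstract}

\section{Introduction}

Graphs are finite and loopless, and may have parallel edges. For a graph
$G=(V,E)$ and $X\subseteq V$, let $d_G(X)$ be the number of edges with exactly
one end in $X$, and write $d_G(v)=d_G(\{v\})$. For an orientation $\vec G$, let
$d^+_{\vec G}(X)$ and $d^-_{\vec G}(X)$ count the arcs leaving and entering
$X$. For $u\ne v$, let $\lambda_G(u,v)$ and $\lambda_{\vec G}(u,v)$ be the
minima of $d_G(X)$ and of $d^+_{\vec G}(X)$ over all $X$ with $u\in X$ and
$v\notin X$. Put
\[
 R_G(X)=\max\bigl\{\,2\lfloor\lambda_G(u,v)/2\rfloor : u\in X,\ v\notin X\,\bigr\},
 \qquad R_G(\emptyset)=R_G(V)=0 .
\]
An orientation $\vec G$ is \emph{well-balanced} if
$\lambda_{\vec G}(u,v)\ge\lfloor\lambda_G(u,v)/2\rfloor$ for all $u\neq v$.
Equivalently, $2d^+_{\vec G}(X)\ge R_G(X)$ for all $X\subseteq V$.

An \emph{odd-vertex pairing}, or just \emph{pairing}, of $G$ is a perfect
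matching $F$ of the odd-degree vertices of $G$ by new edges. All degrees in
$G+F$ are even, so $G+F$ has an \emph{Eulerian orientation}, one in which every
vertex has equal in- and out-degree. The pairing $F$ is
\emph{orientation-admissible} if $\vec G$ is well-balanced for every Eulerian
orientation $\vec G+\vec F$ of $G+F$. It is \emph{cut-admissible} if
\begin{equation}\label{eq:ca}
 d_G(X)-d_F(X)\ge R_G(X)\qquad\text{for all }X\subseteq V .
\end{equation}

\paragraph{Previous work.}
Nash-Williams \cite{NW} proved that every graph has a cut-admissible pairing,
and hence a well-balanced orientation. Frank
\cite[Research Problem 9.8.1]{Frank} asked whether the admissibility of a given
pairing can be checked efficiently. H\"orsch answered this as follows.

\begin{theorem}[{H\"orsch \cite[Theorems 2 and 3]{Hoersch}}]\label{thm:main}
Given a graph $G$ and a pairing $F$ of $G$, it is co-NP-complete to decide
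whether $F$ is cut-admissible, and it is co-NP-complete to decide whether $F$
is orientation-admissible.
\end{theorem}

His proof is the only one we know of. It reduces from \textsc{MaxCut}, and
replaces all but two vertices of an intermediate graph by large augmented
cylindrical grids. It needs two lemmas on cuts in these grids, a determination
of $R_G$ on all sets, and a minimal-counterexample argument to find a violated
cut that splits no grid. The orientation version needs a further cut inequality
for the construction, and the Ford--Fulkerson theorem on Eulerian orientations
of mixed graphs.

\paragraph{What is new.}
We prove Theorem~\ref{thm:main} without any of these ingredients. The obstacle
for a reduction is that \eqref{eq:ca} imposes a requirement for every pair of
vertices, while one would like to deal with a single pair. The grids of
\cite{Hoersch} handle the unwanted pairs by making degrees small. We instead
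make all degrees large, by adding two vertices. The unwanted inequalities then
hold by a one-line count, and the others reduce to the \emph{cut condition} for
$(G,F)$:
\[
 d_G(X)\ge d_F(X)\qquad\text{for all }X\subseteq V .
\]
This is Lemma~\ref{lem:apex}, the new step. Lemmas~\ref{lem:maxcut}
and~\ref{lem:equiv} adapt known arguments, which we credit and prove in full.
Apart from the computability of minimum cuts in polynomial time, the only
outside result used is the NP-completeness of \textsc{MaxCut} \cite{GJS}: given
a graph $H$ with $m$ edges and an integer $0\le k<m$, is there a vertex set $Y$
with $d_H(Y)>k$?

The instances in \cite{Hoersch} have parallel edges and unbounded treewidth. As
a by-product, we show that the theorem holds for simple bipartite graphs of
treewidth at most five (Corollary~\ref{cor:simple}).

\section{The proof}

\subsection{Two extra vertices turn admissibility into the cut condition}

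\begin{lemma}\label{lem:apex}
Let $F$ be a pairing of a graph $G=(V,E)$ with $n\ge3$ vertices, and let
$N\ge2$ be an even integer that is at least the maximum degree of $G$. Form
$G'$ by adding two vertices $s,t$ and joining each of them to each vertex of
$V$ by $N$ parallel edges. Then $F$ is a pairing of $G'$, and it is
cut-admissible in $G'$ if and only if $(G,F)$ satisfies the cut condition.
\end{lemma}

\begin{proof}
In $G'$, the vertices $s$ and $t$ have degree $Nn$, and each $v\in V$ has
degree $2N+d_G(v)\le 3N\le Nn$. Since $N$ is even, $F$ is a pairing of $G'$.
Both sides of
\begin{equation}\label{eq:ca2}
 d_{G'}(X)-d_F(X)\ge R_{G'}(X)
\end{equation}
are unchanged when $X$ is replaced by its complement, and both vanish for
$X=\emptyset$. So we need only consider nonempty sets $X$ with $t\notin X$.
There are three kinds.

\begin{itemize}
\item $X=\{v\}$ with $v\in V$. Since $F$ is a pairing, the left side of
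\eqref{eq:ca2} is $2\lfloor d_{G'}(v)/2\rfloor$. As
$\lambda_{G'}(v,w)\le d_{G'}(v)$ for all $w\ne v$, \eqref{eq:ca2} holds.

\item $X\subseteq V$ with $|X|\ge2$. Each vertex of $X$ has $2N$ edges to
$\{s,t\}$, meets at most one edge of $F$, and has degree at most $3N$ in $G'$.
So \eqref{eq:ca2} holds again:
\[
 d_{G'}(X)-d_F(X)\ge(2N-1)|X|\ge 4N-2\ge 3N\ge R_{G'}(X).
\]

\item $X=Y\cup\{s\}$ with $Y\subseteq V$. There are $Nn$ edge-disjoint
$s$--$t$ paths of length two, $Nn$ is even, and no degree in $G'$ exceeds $Nn$.
Hence $R_{G'}(X)=Nn$. Exactly $N$ of the new edges at each vertex of $V$ cross
the cut, so $d_{G'}(X)=Nn+d_G(Y)$. Thus \eqref{eq:ca2} says precisely that
$d_G(Y)\ge d_F(Y)$.\qedhere
\end{itemize}
\end{proof}

\subsection{The cut condition encodes MaxCut}

The hardness of checking the cut condition for general demand graphs is known;
\cite{HMMSV} attributes it to Seb\H{o}. We need it for pairings. The first half
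of the next proof is the standard $K_{2,n}$ construction for sparsest cut,
which is due to Chuzhoy and Khanna (see \cite{GTW}) and was rediscovered in
\cite[Theorem A.1]{CKR}. The intermediate graph of \cite{Hoersch} is also built
on $K_{2,n}$. The second half turns the demands into a pairing by subdividing
them.

\begin{lemma}\label{lem:maxcut}
From an instance $(H,k)$ of \textsc{MaxCut} one can construct in polynomial
time a graph $G$ with at least three vertices and a pairing $F$ of $G$, such
that $(G,F)$ satisfies the cut condition if and only if $d_H(Y)\le k$ for all
$Y\subseteq V(H)$.
\end{lemma}

\begin{proof}
Let $U=V(H)\cup\{p,q\}$, where $p,q$ are new vertices, and define two graphs on
$U$. The graph $S$ joins each $w\in V(H)$ to each of $p$ and $q$ by $d_H(w)$
parallel edges. The graph $D$ consists of $H$ and $2m-k$ parallel edges $pq$.
For $X\subseteq U\setminus\{q\}$ and $Y=X\setminus\{p\}$,
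\[
 d_S(X)-d_D(X)=
 \begin{cases}
  2\sum_{w\in Y}d_H(w)-d_H(Y)\ \ge\ 0 & \text{if } p\notin X,\\[2pt]
  2m-(2m-k)-d_H(Y)\ =\ k-d_H(Y) & \text{if } p\in X.
 \end{cases}
\]
Taking complements covers the sets containing $q$. So $(S,D)$ satisfies the cut
condition if and only if $d_H(Y)\le k$ for all $Y\subseteq V(H)$.

Double every edge of $S$ and of $D$. This preserves the equivalence and makes
all degrees even. Now replace each edge $uv$ of $D$ by a path $u,u',v',v$
through two new vertices of its own. Let $F$ consist of the middle edges $u'v'$
of these paths, and let $G$ consist of $S$ and the outer edges $uu'$ and $v'v$.
In $G$, the vertices of $U$ have even degree and the new vertices have degree
one. So $F$ is a pairing of $G$.

Fix $X\subseteq U$, and consider the sets $Z\subseteq V(G)$ with $Z\cap U=X$.
The path replacing $uv$ always contributes at least $-1$ to $d_G(Z)-d_F(Z)$. If
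$X$ does not separate $u$ and $v$, it contributes at least $0$, since its middle
edge cannot be its only edge in the cut. Placing $u'$ with $u$ and $v'$ with
$v$ attains the bound in either case. Hence
\[
 \min_{Z:\,Z\cap U=X}\bigl(d_G(Z)-d_F(Z)\bigr)=d_S(X)-d_D(X),
\]
and $(G,F)$ satisfies the cut condition if and only if $(S,D)$ does.
\end{proof}

\subsection{The two notions of admissibility agree}

The ``only if'' part of the next lemma is Nash-Williams' argument \cite{NW}.
H\"orsch \cite{Hoersch} proves the ``if'' part for his instances, following
Kir\'aly and Szigeti \cite{KS}. We use the same count, but find the required
orientation by reversing cycles.

\begin{lemma}\label{lem:equiv}
A pairing $F$ of a $2$-edge-connected graph $G$ is cut-admissible if and only
if it is orientation-admissible.
\end{lemma}

\begin{proof}
In an Eulerian orientation $\vec G+\vec F$, exactly half of the
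$d_G(X)+d_F(X)$ edges of a cut leave $X$. Since
$d^+_{\vec F}(X)=d_F(X)-d^-_{\vec F}(X)$, this gives
\begin{equation}\label{eq:euler}
 2d^+_{\vec G}(X)=d_G(X)-d_F(X)+2d^-_{\vec F}(X).
\end{equation}
If $F$ is cut-admissible, the right side is at least $R_G(X)$ for every $X$, so
$\vec G$ is well-balanced.

Conversely, let $F$ be orientation-admissible and fix $X$. Choose an Eulerian
orientation $\vec G+\vec F$ that minimizes $d^-_{\vec F}(X)$. Then $\vec G$ is
well-balanced, and so it is strongly connected because $G$ is
$2$-edge-connected. If an arc $uv$ of $\vec F$ entered $X$, it would form a
directed cycle with a $v$--$u$ path of $\vec G$. Reversing this cycle would
keep the orientation Eulerian and decrease $d^-_{\vec F}(X)$. So
$d^-_{\vec F}(X)=0$, and \eqref{eq:euler} gives
$d_G(X)-d_F(X)=2d^+_{\vec G}(X)\ge R_G(X)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Both problems are in co-NP. A negative answer is certified by a set violating
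\eqref{eq:ca}, or by an Eulerian orientation $\vec G+\vec F$ in which $\vec G$
is not well-balanced. Either certificate can be checked by polynomially many
minimum cut computations.

Given an instance $(H,k)$ of \textsc{MaxCut}, construct $(G,F)$ by
Lemma~\ref{lem:maxcut}, and then $G'$ by Lemma~\ref{lem:apex} with
$N=2|E(G)|$. This takes polynomial time, and $F$ is cut-admissible in $G'$ if
and only if $(H,k)$ is a negative instance. The new edges of $G'$ form a
connected spanning subgraph in which every edge has multiplicity $N\ge2$, so
$G'$ is $2$-edge-connected. By Lemma~\ref{lem:equiv}, the same reduction works
for orientation-admissibility.
\end{proof}

\section{A by-product}

\begin{corollary}\label{cor:simple}
Both problems remain co-NP-complete when the graph $G$ is simple, bipartite and
$2$-edge-connected, and becomes a forest when four vertices are deleted. In
particular, they are co-NP-complete when $G$ has treewidth at most five.
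\end{corollary}

\begin{proof}
Take $(G',F)$ from the proof of Theorem~\ref{thm:main}, and subdivide every
edge of $G'$ once. The resulting graph $G''$ is simple, bipartite and
$2$-edge-connected, and $F$ is a pairing of it. The graph $G'-\{p,q,s,t\}$ is a
disjoint union of stars and isolated vertices. So $G''-\{p,q,s,t\}$, which
arises from it by subdividing edges and adding pendant or isolated vertices, is
a forest.

By Lemma~\ref{lem:equiv}, it suffices to show that $F$ is
orientation-admissible in $G''$ if and only if it is so in $G'$. In an Eulerian
orientation of $G''+F$, each subdivided edge is a directed path. So these
orientations correspond bijectively to the Eulerian orientations of $G'+F$.
Subdivision changes neither the undirected nor the directed value of $\lambda$
between two vertices of $G'$. Hence if the orientation of $G''$ is
well-balanced, so is the corresponding orientation of $G'$. Conversely, if the
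orientation of $G'$ is well-balanced, then it is strongly connected, and so is
that of $G''$. This settles the remaining pairs, which contain a vertex of
degree two and therefore require at most one directed path.
\end{proof}

The restrictions in the corollary concern $G$ alone; the treewidth of $G+F$ is
not bounded.

\begin{thebibliography}{9}

\bibitem{CKR}
E.~Chlamt\'a\v{c}, R.~Krauthgamer and P.~Raghavendra,
Approximating sparsest cut in graphs of bounded treewidth,
arXiv:1006.3970, 2010.

\bibitem{Frank}
A.~Frank, \emph{Connections in Combinatorial Optimization},
Oxford University Press, 2011.

\bibitem{GJS}
M.~R. Garey, D.~S. Johnson and L.~Stockmeyer,
Some simplified NP-complete graph problems,
\emph{Theoret. Comput. Sci.} 1 (1976), 237--267.

\bibitem{GTW}
A.~Gupta, K.~Talwar and D.~Witmer,
Sparsest cut on bounded treewidth graphs: algorithms and hardness results,
\emph{Proc. STOC 2013}; arXiv:1305.1347.

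\bibitem{Hoersch}
F.~H\"orsch,
Checking the admissibility of odd-vertex pairings is hard,
arXiv:2103.00306, 2021.

\bibitem{HMMSV}
C.-C. Huang, M.~Mari, C.~Mathieu, K.~Schewior and J.~Vygen,
An approximation algorithm for fully planar edge-disjoint paths,
arXiv:2001.01715, 2020.

\bibitem{KS}
Z.~Kir\'aly and Z.~Szigeti,
Simultaneous well-balanced orientations of graphs,
\emph{J. Combin. Theory Ser. B} 96 (2006), 684--692.

\bibitem{NW}
C.~St.~J.~A. Nash-Williams,
On orientations, connectivity and odd-vertex-pairings in finite graphs,
\emph{Canad. J. Math.} 12 (1960), 555--567.

\end{thebibliography}
\end{document}
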